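\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\wh#1{\widehat{#1}}
\def\ol#1{\overline{#1}}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\div{\operatorname{div}}
\def\cone{\operatorname{cone}}
\def\lin{\operatorname{lin}}

\begin{document}

\title[Cox rings and stellar subdivisions]{Cox rings and stellar subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

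\begin{abstract}
We give short proofs of the two main theorems of Hausen's article
``Cox rings and combinatorics~II''. The first describes the Cox ring
after a neat controlled ambient modification. We obtain it from a
dimension count, which also yields a converse. The second reduces
every $\QQ$-factorial projective variety with finitely generated Cox
ring to a combinatorially minimal one. We obtain it without variation
of GIT quotients and with a single small birational transformation.
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous coordinate ring that Cox~\cite{Cox} attached to a toric
variety has an analogue for every normal variety $X$ with finitely
generated divisor class group and only constant units, the Cox ring
$$
\RR(X) \ = \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\OO(D)).
$$
A blow up may destroy finite generation of this ring. In~\cite{Ha},
Hausen found a class of modifications that preserve it, and he used
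them to decompose projective varieties with finitely generated Cox
ring. We prove both results directly. Apart from general algebraic
geometry, we use only the definition of the Cox ring and textbook
facts on toric varieties.

The setting is the following. Let $\pi \colon Z_1 \to Z_0$ be the toric
morphism given by a stellar subdivision of a simplicial fan with $r$
rays, and let $X_k \subseteq Z_k$ be subvarieties with
$\pi(X_1) = X_0$. Cox's construction presents $Z_k$ as the quotient of
an open set $\wh{Z}_k \subseteq \KK^{r+k}$ by a diagonalizable group
$H_k$. Write $\wh{X}_k \subseteq \wh{Z}_k$ for the preimage of $X_k$
and $\ol{X}_k \subseteq \KK^{r+k}$ for its closure. The word
\emph{neat} refers to conditions on the way the toric divisors cut the
subvarieties, see Definitions~\ref{def:neat} and~\ref{def:mod}. The
word \emph{controlled} means that the additional coordinate $T_\infty$
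of $\KK^{r+1}$ has an $H_1$-irreducible zero set on $\ol{X}_1$. The
first result is~\cite[Thm.~5.9]{Ha}. It is contained in
Theorem~\ref{thm:mod} below.

\begin{introthm}
Let $\pi$ be a neat controlled ambient modification for $X_1$ and
$X_0$, where $Z_0$ and the normalization $X_1^\nu$ have only constant
units. Assume that $X_0$ is neatly embedded and that
$\ol{X}_0 \setminus \wh{X}_0$ has codimension at least two in
$\ol{X}_0$.
\begin{enumerate}
\item
The set $\ol{X}_1 \setminus \wh{X}_1$ has codimension at least two in
$\ol{X}_1$. Whenever $\wh{X}_1$ is normal, $X_1$ is normal with
universal torsor $\wh{X}_1 \to X_1$.
\item
The Cox ring of $X_1^\nu$ is finitely generated, and its spectrum is
the normalization of the $H_1$-variety $\ol{X}_1$.
\end{enumerate}
\end{introthm}

The condition on units serves to have the Cox rings defined. The
heart of the theorem is the codimension bound. In~\cite{Ha}, it is
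proved on a cyclic cover of $\ol{X}_1$, by decomposing this cover into
the cells of a $\KK^*$-action and comparing two quotients of that
action. B\"aker, Hausen and Keicher~\cite[Sec.~3]{BHK} later gave an
algebraic approach, continued in~\cite[Thm.~2.6]{HKL}. It rests on
Bechtold's criterion for graded factoriality~\cite{Be} and on the
characterization of Cox rings among factorially graded rings. It also
assumes more, namely that $\ol{X}_1$ is normal and that the coordinates
are pairwise nonassociated graded primes.

We replace $\ol{X}_k \setminus \wh{X}_k$ with the set of points of
$\ol{X}_k$ having at least two zero coordinates. This set does not
depend on the cones of the fan, and its dimension can be read off at
once. Where $T_\infty \ne 0$, the variety $\ol{X}_1$ is the image of
$\ol{X}_0 \times \KK^*$ under a finite map that preserves the vanishing
of coordinates. Where $T_\infty = 0$, the required bound is a
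reformulation of being controlled. Both steps are equivalences, so we
also get a converse.

The second result concerns combinatorially minimal varieties, see
Definition~\ref{def:min}. It is~\cite[Thm.~6.2]{Ha}, except that there
a small birational transformation is allowed before each of the
morphisms. We prove it as Theorem~\ref{thm:min}.

\begin{introthm}
For every $\QQ$-factorial projective variety $X$ with finitely
generated Cox ring, there is a sequence
$$
X \ \dashrightarrow \ X_n \ \longrightarrow \ X_{n-1}
\ \longrightarrow \ \cdots \ \longrightarrow \ X_0
$$
in which the first map is an isomorphism in codimension one, the others
are induced by neat controlled ambient modifications of $\QQ$-factorial
projective toric varieties, and $X_0$ is combinatorially minimal.
\end{introthm}

The proof in~\cite{Ha} starts from $X$ and finds each contraction by
crossing walls in two GIT fans, using the theory of bunched rings. We
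start from the other end. Generators of $\RR(X)$ define lattice vectors
$v_1, \ldots, v_r$. We take a projective fan on a minimal positively
spanning subset of them and insert the remaining vectors by stellar
subdivisions. The $X_k$ are the closures of one affine open subset of
$X$ in the resulting toric varieties.

Several ingredients come from earlier work. The preparatory statements
Proposition~\ref{prop:cox} and Lemma~\ref{lem:neat} are due to
Hausen~\cite[Thm.~2.6, Cor.~2.7, Prop.~5.5]{Ha}, and our proofs
condense his; for generalizations of the former,
see~\cite[Sec.~4.1.1]{ADHL} and~\cite[Sec.~1]{HLU}. The product
structure of $\ol{X}_1$ off $T_\infty = 0$ is used for normality and
primality questions in the proofs of~\cite[Prop.~7.2]{Ha}
and~\cite[Prop.~3.3]{BHK}; compare also~\cite[Prop.~2.2]{HKL}. Inducing
contractions from a toric embedding given by generators of the Cox ring
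goes back to Hu and Keel~\cite[Prop.~2.11]{HK}, and closures of the
torus part of $X$ in subdivided ambient spaces also occur
in~\cite{BHK,PU}. Our contribution is the dimension count of
Section~\ref{sec:mod} and the direct construction of
Section~\ref{sec:min}.

\tableofcontents

\section{Cox rings and neat embeddings}
\label{sec:neat}

This section fixes the notation and identifies the Cox ring of a neatly
embedded variety. The ground field $\KK$ is algebraically closed of
characteristic zero. Varieties are reduced, and those named $X$, $Y$
or $Z$, possibly with an index, are irreducible. A closed subset of an
equidimensional variety is \emph{small} if its codimension is at least
two, and then its complement is \emph{big}. Recall that a dense open
subset $V$ of a normal affine variety $S$ satisfies
\begin{equation}
\label{eq:big}
V \text{ is big in } S \quad \iff \quad \OO(V) = \OO(S).
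\end{equation}
If $X$ is smooth in codimension one, then its Weil divisors and its
class group are those of the normalization $X^\nu$.

We recall the definition of the Cox ring from~\cite[Sec.~1.4]{ADHL}.
Let $X$ be normal with only constant units, and let $D_1, \ldots, D_r$
be linearly independent divisors whose classes generate $\Cl(X)$. For
$a \in \ZZ^r$, set $D(a) := \sum a_iD_i$. Let $M \subseteq \ZZ^r$ be
the lattice of all $u$ with $D(u)$ principal, and choose a homomorphism
$M \to \KK(X)^*$, $u \mapsto \chi^u$ with $\div(\chi^u) = D(u)$. The
\emph{Cox sheaf} is
\begin{equation}
\label{eq:coxsheaf}
\RR_X \ := \
\Bigl( \bigoplus_{a \in \ZZ^r} \OO_X(D(a)) \, T^a \Bigr)
\Big/ \langle \chi^{-u}T^u - 1; \ u \in M \rangle .
\end{equation}
It is graded by $\Cl(X)$, and the summand of $a$ maps isomorphically
onto the part of degree $[D(a)]$. Up to isomorphism, $\RR_X$ is
independent of the choices. Its global sections form the \emph{Cox
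ring} $\RR(X)$. As in~\cite{Ha}, we call $\Spec_X \RR_X \to X$ the
\emph{universal torsor} and $\Spec \RR(X)$ the \emph{total coordinate
space}, provided that they are of finite type.

Next let $Z$ be the toric variety of a simplicial fan in a lattice $N$
whose primitive generators $v_1, \ldots, v_r$ span $N_\QQ$; the latter
says that $Z$ has only constant units. Denote by $\TT \subseteq Z$ the
torus and by $E_1, \ldots, E_r$ the invariant prime divisors. Embed
$M := \Hom(N,\ZZ)$ into $\ZZ^r$ by $u_i := \langle u,v_i \rangle$. Then
$\Cl(Z) = \ZZ^r/M$, and $H := \Spec \KK[\Cl(Z)]$ acts diagonally on
$\KK^r$, whose coordinates we call $T_1, \ldots, T_r$. Cox's
construction, see~\cite{Cox} or~\cite[Chap.~5]{CLS}, gives an open set
$\wh{Z} \subseteq \KK^r$ and an affine morphism
$p \colon \wh{Z} \to Z$, which is a geometric quotient by $H$ with
finite isotropy groups. One has
$$
p^*\chi^u = T^u,
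\qquad
p^{-1}(E_i) = \wh{Z} \cap V(T_i),
\qquad
(p_*\OO_{\wh{Z}})_{[E(a)]} = \OO_Z(E(a)) \, T^a .
$$
Since $Z$ is the orbit space, the preimage of an irreducible locally
closed set $C \subseteq Z$ is \emph{$H$-irreducible}, that is, $H$
permutes its components transitively. Moreover, $p^{-1}(C)$ has
dimension $\dim C + \dim H$ and is dense in $p^{-1}(\ol{C})$.

Let $W \subseteq Z$ be the union of the orbits of codimension at most
one. It is open and smooth, and $p^{-1}(W)$ consists of all points of
$\KK^r$ with at most one zero coordinate. Over $W$, the map $p$ is
smooth. Indeed, take $u \in M$ with $u_i = 1$ and use $\chi^u$ and
$T^u$ as first coordinates. Then, over the affine chart of $v_i$, the
map $p$ is the product of the identity of $\KK$ and an epimorphism of
tori.

If a closed subvariety $\imath \colon X \to Z$ is smooth in codimension
one and meets $\TT$, and $X \cap W$ is big in $X$, then restricting
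Cartier divisors from $W$ defines divisors $\imath^*E_i$ on $X$ and a
homomorphism $\imath^* \colon \Cl(Z) \to \Cl(X)$. Condition~(i) below
ensures that we are in this situation.

\begin{definition}[{\cite[Def.~2.5]{Ha}}]
\label{def:neat}
A closed subvariety $X \subseteq Z$, smooth in codimension one, is
\emph{neatly embedded} if
\begin{enumerate}
\item
every $X \cap E_i$ is a prime divisor of $X$ meeting $W$,
\item
the map $\imath^* \colon \Cl(Z) \to \Cl(X)$ is bijective.
\end{enumerate}
\end{definition}

For such an $X$, let $\wh{X} := p^{-1}(X)$ and let
$\ol{X} \subseteq \KK^r$ be its closure. By the above, $\ol{X}$ is also
the closure of $p^{-1}(X \cap \TT)$, and it has pure dimension
$\dim X + \dim H$. The set $X'$ of smooth points of $X \cap W$ is big
in $X$, and so $\wh{X}' := p^{-1}(X')$ is big in $\wh{X}$. We will work
with
$$
B \ := \ \{ z \in \ol{X}; \ z \text{ has at least two zero coordinates} \}.
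$$
This is the union of $\ol{X} \setminus \wh{X}$ and the set
$p^{-1}(X \setminus W)$, which is small in $\wh{X}$. Hence
\begin{equation}
\label{eq:B}
\ol{X} \setminus \wh{X} \text{ is small in } \ol{X}
\quad \iff \quad
B \text{ is small in } \ol{X}.
\end{equation}

\begin{proposition}
\label{prop:cox}
Let $X \subseteq Z$ be neatly embedded, and let $X^\nu$ have only
constant units.
\begin{enumerate}
\item
The variety $\wh{X}'$ is smooth, and $p_*\OO_{\wh{X}'}$ is the Cox
sheaf of $X'$ formed with the divisors $D_i := \imath^*E_i$. In
particular, $\OO(\wh{X}') = \RR(X^\nu)$.
\item
If $\wh{X}$ is normal, then $X$ is normal with universal torsor
$\wh{X} \to X$.
\item
If $\ol{X} \setminus \wh{X}$ is small, then $\RR(X^\nu)$ is finitely
generated, and its spectrum is the normalization of the $H$-variety
$\ol{X}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fibre product $X' \times_W p^{-1}(W)$ is smooth over $X'$. Thus it
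is smooth and equals $\wh{X}'$. As $p$ is affine and the $E_i$ are
Cartier on $W$, base change shows that the part of degree $[E(a)]$ of
$p_*\OO_{\wh{X}'}$ is $\OO_{X'}(D(a)) \, T^a$, where
$T^u = \chi^u \vert_X$ for $u \in M$. By neatness, the $D_i$ are
positive multiples of distinct prime divisors, their classes generate
$\Cl(X)$, and $D(u)$ is principal exactly for $u \in M$. So this sheaf
is~\eqref{eq:coxsheaf}, which proves~(i).

If $\wh{X}$ is normal, then so is its quotient $X$, and the
identification of~(i) extends over the small sets $X \setminus X'$ and
$\wh{X} \setminus \wh{X}'$. This gives~(ii). In~(iii), the smooth set
$\wh{X}'$ is big in $\ol{X}$ and hence in its normalization. So the
graded ring of functions on the latter is $\OO(\wh{X}') = \RR(X^\nu)$.
\end{proof}

\section{Controlled modification}
\label{sec:mod}

We now prove the first theorem. Let $Z_0$ be a toric variety as in
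Section~\ref{sec:neat}, with primitive generators $v_1, \ldots, v_r$.
Let $v_\infty$ be a further primitive vector in the support of its fan,
and write
$$
m v_\infty \ = \ a_1v_1 + \cdots + a_rv_r,
\qquad
m \in \ZZ_{>0}, \quad a_i \in \ZZ_{\ge 0}.
$$
The stellar subdivision at $v_\infty$ is simplicial, and it defines a
projective morphism $\pi \colon Z_1 \to Z_0$, see~\cite[\S 11.1]{CLS}.
Let $E \subseteq Z_1$ be the divisor and $T_\infty$ the coordinate
belonging to $v_\infty$. Then $\pi$ identifies $Z_1 \setminus E$ with
$Z_0 \setminus \pi(E)$, and $\pi(E)$ is disjoint from $W_0$. Here and
below, an index $k = 0,1$ marks the objects of Section~\ref{sec:neat}
that belong to $Z_k$.

\begin{definition}[{\cite[Defs.~5.4 and~5.8]{Ha}}]
\label{def:mod}
Let $X_k \subseteq Z_k$ be closed subvarieties, smooth in codimension
one, with $\pi(X_1) = X_0$. One calls $\pi$ a \emph{neat ambient
modification} for them if $D := X_1 \cap E$ is a prime divisor of $X_1$
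meeting $W_1$, the restriction of $E$ to $X_1 \cap W_1$ has
multiplicity one along $D$, and $X_0 \cap \pi(E)$ is small in $X_0$.
One calls it \emph{controlled} if, in addition,
$$
F \ := \ \ol{X}_1 \cap V(T_\infty)
$$
is $H_1$-irreducible, where $\ol{X}_1$ is the closure of
$p_1^{-1}(X_1)$ in $\KK^{r+1}$.
\end{definition}

In~\cite{Ha}, the last condition is imposed on the ``minus cell'' of the
preimage of $\ol{X}_1$ under $(z,z_\infty) \mapsto (z,z_\infty^m)$.
That cell is the zero set of $T_\infty$, where this map is the
identity, and so it equals $F$.

\begin{theorem}
\label{thm:mod}
Let $\pi$ be a neat ambient modification for $X_1$ and $X_0$, and let
$X_0$ be neatly embedded. Then the following are equivalent.
\begin{enumerate}
\item[(a)]
The set $\ol{X}_0 \setminus \wh{X}_0$ is small in $\ol{X}_0$, and $\pi$
is controlled.
\item[(b)]
The set $\ol{X}_1 \setminus \wh{X}_1$ is small in $\ol{X}_1$.
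\end{enumerate}
Assume that they hold and that $X_1^\nu$ has only constant units. Then
$\RR(X_1^\nu)$ is finitely generated, and its spectrum is the
normalization of the $H_1$-variety $\ol{X}_1$. If moreover $\wh{X}_1$
is normal, then $X_1$ is normal with universal torsor
$\wh{X}_1 \to X_1$.
\end{theorem}

The hypothesis made in~\cite[Thm.~5.9]{Ha} is that $X_1 \cap W_1$ is
normal with only constant units. It implies ours, because then
$X_1 \cap W_1$ is an open subset of $X_1^\nu$. Before proving the
theorem, we check that Section~\ref{sec:neat} applies to $X_1$.

\begin{lemma}
\label{lem:neat}
In the setting of Theorem~\ref{thm:mod}, also $X_1$ is neatly embedded.
\end{lemma}

\begin{proof}
We identify $X_1 \setminus D$ with the big open subset
$X_0 \setminus \pi(E)$ of $X_0$. Let $1 \le i \le r$. Outside $D$, the
set $X_1 \cap E_i$ is irreducible and meets $W_1$, since $X_0$ is
neatly embedded. It has pure codimension one, since $E_i$ is
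$\QQ$-Cartier, and it does not contain $D$, since $D$ meets $W_1$.
Hence it is a prime divisor.

The map $\imath_1^*$ sends $[E]$ to $[D]$, and modulo these two classes
it becomes the isomorphism $\imath_0^*$. So it is bijective as soon as
$[D]$ has infinite order. If $lD = \div(g)$, then $g$ has neither zeros
nor poles on $X_0^\nu$. Thus $g$ is a unit on $X_0^\nu$, hence on
$X_1^\nu$, and $l = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
By Lemma~\ref{lem:neat} and Proposition~\ref{prop:cox}, only the
equivalence remains to be shown. Set $d := \dim \ol{X}_0$, so that
$\dim \ol{X}_1 = d+1$, and let $\dim \emptyset = -\infty$. In view
of~\eqref{eq:B}, the claim is
$$
\dim B_1 \le d-1
\quad \iff \quad
\dim B_0 \le d-2 \ \text{ and } \ F \text{ is $H_1$-irreducible}.
$$
We treat $B_1 \setminus F$ and $B_1 \cap F$ separately.

Consider the finite surjective map
$$
\varphi \colon \KK^r \times \KK^* \to \KK^r \times \KK^*,
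\qquad
(z,t) \mapsto (t^{-a_1}z_1, \ldots, t^{-a_r}z_r, t^m).
$$
The relation $mv_\infty = \sum a_iv_i$ says that
$p_1(\varphi(z,t)) = p_0(z)$ for $z \in (\KK^*)^r$. Since
$X_0 \cap \TT = X_1 \cap \TT$, it follows that $\varphi$ maps
$p_0^{-1}(X_0 \cap \TT) \times \KK^*$ onto $p_1^{-1}(X_1 \cap \TT)$.
Taking closures, we see that it maps $\ol{X}_0 \times \KK^*$ onto
$\ol{X}_1 \setminus F$. As $\varphi$ does not change which coordinates
vanish, it maps $B_0 \times \KK^*$ onto $B_1 \setminus F$. Therefore
$$
\dim (B_1 \setminus F) \ = \ \dim B_0 + 1 .
$$

The function $T_\infty$ vanishes on no component of $\ol{X}_1$, and so
$F$ has pure dimension~$d$. Its open subset
$F \setminus B_1 = p_1^{-1}(D \cap W_1)$ is nonempty and
$H_1$-irreducible. Hence $F$ is $H_1$-irreducible if and only if this
subset is dense, that is, if and only if
$\dim (B_1 \cap F) \le d-1$. The claim follows.
\end{proof}

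\section{Reduction to a combinatorially minimal variety}
\label{sec:min}

We turn to the second theorem. Throughout this section, $X$ is a
$\QQ$-factorial projective variety whose class group and Cox ring are
finitely generated. As usual, $\QQ$-factorial includes normal.

\begin{definition}[{\cite[Def.~6.1]{Ha}}]
\label{def:min}
The variety $X$ is \emph{combinatorially minimal} if no extremal ray of
its effective cone is generated by a class $[D]$ with
$\dim \Gamma(X,\OO(lD)) = 1$ for all $l > 0$.
\end{definition}

\begin{theorem}
\label{thm:min}
There are stellar subdivisions $Z_n \to \cdots \to Z_0$ of
$\QQ$-factorial projective toric varieties and neatly embedded
$\QQ$-factorial subvarieties $X_k \subseteq Z_k$ with total coordinate
spaces $\ol{X}_k$ such that
\begin{enumerate}
\item
$X_n$ is isomorphic to $X$ in codimension one,
\item
$Z_k \to Z_{k-1}$ is a neat controlled ambient modification for $X_k$
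and $X_{k-1}$,
\item
$X_0$ is combinatorially minimal.
\end{enumerate}
\end{theorem}

We may assume $\dim X > 0$. Finite generation enters the proof only
through formula~\eqref{eq:span} of the following construction.

\begin{construction}
\label{constr}
A nonzero homogeneous element of $\RR(X)$ is determined up to a constant
by its effective divisor, and multiplying elements adds their divisors.
So $\RR(X)$ is generated by the elements belonging to finitely many
distinct prime divisors $D_1, \ldots, D_r$. This means that every space
$\Gamma(X,\OO(D))$ is spanned by functions $g$ for which $\div(g) + D$
is a nonnegative combination of the $D_i$. In particular, the $[D_i]$
generate $\Cl(X)$. Take $M \subseteq \ZZ^r$ and $\chi^u \in \KK(X)^*$
as in~\eqref{eq:coxsheaf}, and define $v_i \in N := \Hom(M,\ZZ)$ by
$\langle u,v_i \rangle := u_i$. For $I \subseteq \{1, \ldots, r\}$, set
$$
U_I \ := \ X \setminus \bigcup_{j \notin I} D_j,
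$$
and write $U_i := U_{\{i\}}$. Then, for all $a \in \ZZ^r$, we have
\begin{equation}
\label{eq:span}
\Gamma(U_I,\OO(D(a)))
\ = \
\lin_\KK ( \chi^u ; \ u \in M, \ u_i + a_i \ge 0 \text{ for all } i \in I ).
\end{equation}
For $I = \{1, \ldots, r\}$, this restates the spanning property, and the
general case follows by letting $a_j \to \infty$ for $j \notin I$.
\end{construction}

\begin{lemma}
\label{lem:vectors}
The sets $U_\emptyset, U_1, \ldots, U_r$ are affine. The vectors
$v_1, \ldots, v_r$ are primitive and pairwise distinct, and they
generate $N_\QQ$ as a convex cone.
\end{lemma}

\begin{proof}
If $\OO(D(a))$ is globally generated, then~\eqref{eq:span} provides,
for each $j$, a $u \in M$ with $u + a \ge 0$ and $u_j + a_j = 0$. Fix
$i$. Applying this to a very ample class, we find an ample divisor
$D(b)$ with $b \ge 0$ and $b_i = 0$. For large $c$, both
$A := cD(b) + \sum_{j \ne i} D_j$ and $A + D_i$ are ample. So the
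complements $U_i$ and $U_\emptyset$ of their supports are affine.

Now choose $l > 0$ such that $\OO(lA - D_i)$ is globally generated, and
apply the same remark to it. For $j = i$, we get a $u$ with $u_i = 1$,
so $v_i$ is primitive. For $j \ne i$, we get a $u$ with
$u_j < 0 < u_i$, so $v_j \ne v_i$. Finally, if $u \in M$ satisfies
$u \ge 0$, then $\chi^u$ is regular on $X$, hence constant, and
$u = 0$. Thus the dual of $\cone(v_1, \ldots, v_r)$ is zero.
\end{proof}

By the lemma and~\eqref{eq:span}, the functions $\chi^u$ embed
$U_\emptyset$ as a closed subvariety into the torus
$\TT := \Spec \KK[M]$.

\begin{proposition}
\label{prop:closure}
Let $Z$ be the toric variety of a projective simplicial fan in $N$ with
primitive generators $v_i$, $i \in J$, where
$J \subseteq \{1, \ldots, r\}$. Let $Y \subseteq Z$ be the closure of
$U_\emptyset$.
\begin{enumerate}
\item
The variety $Y$ is normal, and $Y \cap W$ is a big open subset of both
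$Y$ and $U_J$.
\item
The variety $Y$ is neatly embedded and $\QQ$-factorial, and
$\imath^*E_i$ is the prime divisor corresponding to $D_i$.
\item
The total coordinate space of $Y$ is $\ol{Y}$, and
$\ol{Y} \setminus \wh{Y}$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma = \cone(v_i; \ i \in I)$, where $I \subseteq J$, be a cone
of the fan, and let $Y_\sigma$ be the part of $Y$ in its affine chart.
Then $\OO(Y_\sigma)$ is the image of $\KK[\sigma^\vee \cap M]$ in
$\OO(U_\emptyset)$. So~\eqref{eq:span} gives
$$
\OO(Y_\sigma) \ = \ \OO(U_I).
$$
Hence $Y_\sigma$ is normal, and for $\vert I \vert \le 1$ it equals the
affine variety $U_I$. Gluing these charts along $U_\emptyset$
identifies $Y \cap W$ with $U_\emptyset \cup \bigcup_{i \in J} U_i$,
which is big in $U_J$. In the same way, $Y_\sigma \cap W$ is big in
$U_I$ for every $\sigma$. Thus $\OO(Y_\sigma \cap W) = \OO(Y_\sigma)$,
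and~\eqref{eq:big} shows that $Y_\sigma \cap W$ is big in $Y_\sigma$.
This proves~(i).

In the chart of $v_i$, the divisor $E_i$ has an equation $\chi^u$ with
$u_i = 1$, and the divisor of $\chi^u$ on $U_i$ is $D_i$. So $E_i$
restricts to $D_i$ on $Y \cap W$. Having pure codimension one,
$Y \cap E_i$ is the closure of this prime divisor. Moreover,
$\Cl(Y) = \Cl(U_J)$ is the cokernel of the projection $M \to \ZZ^J$,
and so is $\Cl(Z)$. Hence $Y$ is neatly embedded. It is
$\QQ$-factorial, because the $\QQ$-Cartier divisors $\imath^*E_i$
generate its class group. This proves~(ii).

By~(i) and~\eqref{eq:span}, the ring $\RR(Y)$ is spanned by the
monomials $\chi^uT^a = \prod_{i \in J} T_i^{u_i+a_i}$ with nonnegative
exponents, where $a \in \ZZ^J$. So the injection
$\OO(\ol{Y}) \to \OO(\wh{Y}') = \RR(Y)$ given by
Proposition~\ref{prop:cox}~(i) is bijective. In particular, $\ol{Y}$ is
normal, and $\wh{Y}'$ is big in it by~\eqref{eq:big}. This
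proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Renumber the vectors so that $v_1, \ldots, v_s$ is a minimal subfamily
generating $N_\QQ$ as a convex cone. For general positive rational
numbers $b_i$, the set
$$
\{u \in M_\QQ; \ u_i \ge -b_i \text{ for } 1 \le i \le s\}
$$
is a simple polytope of full dimension. Its normal fan $\Sigma_0$ is
projective and simplicial, with primitive generators among
$v_1, \ldots, v_s$. Since $\Sigma_0$ is complete, minimality forces all
of them to occur. For $1 \le k \le n := r-s$, let $\Sigma_k$ be the
stellar subdivision of $\Sigma_{k-1}$ at $v_{s+k}$. It is again
projective and simplicial. Let $Z_k$ be the toric variety of
$\Sigma_k$, and let $X_k \subseteq Z_k$ be the closure of
$U_\emptyset$. Proposition~\ref{prop:closure} applies to every $X_k$.
For $k = n$ we have $U_J = X$, which gives~(i).

The morphism $Z_k \to Z_{k-1}$ maps $X_k$ onto $X_{k-1}$. Its
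exceptional divisor cuts out on $X_k$ a prime divisor that meets $W_k$
and has multiplicity one. The image of the exceptional divisor misses
the big subset $X_{k-1} \cap W_{k-1}$ of $X_{k-1}$. So the morphism is
a neat ambient modification. Since $\ol{X}_k \setminus \wh{X}_k$ is
small, it is controlled by Theorem~\ref{thm:mod}. This gives~(ii).

For~(iii), consider a nonzero class on $X_0$ having a nonzero section.
By~\eqref{eq:span}, it contains a divisor $D(a)$ with
$a \in \ZZ^s_{\ge 0}$ and $a_i > 0$ for some $i$. By minimality, $v_i$
is not in the cone generated by the other $v_j$ with $j \le s$. So
there is a $u \in M$ with $u_i < 0$ and $u_j \ge 0$ for all these $j$.
For $l \ge -u_i$, the functions $1$ and $\chi^u$ are linearly
independent sections of $lD(a)$ on $X_0$. Hence $X_0$ is
combinatorially minimal.
\end{proof}

\begin{example}
The singular del Pezzo surface $X$ of~\cite[Ex.~6.10]{Ha} has the Cox
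ring $\KK[T_1, \ldots, T_5]/\langle T_1T_2 + T_3^2 + T_4T_5 \rangle$.
Its vectors $v_1, \ldots, v_5$ generate $N = \ZZ^3$ and satisfy
$$
v_1 + v_2 + v_3 + 2v_5 \ = \ 0,
\qquad\qquad
v_4 \ = \ 2v_1 + v_3 + 3v_5 .
$$
So we may start with $v_1,v_2,v_3,v_5$, which gives
$Z_0 = \PP(1,1,1,2)$, and subdivide at $v_4$. Here $m = 1$, and
$\varphi$ identifies $\ol{X}_0$ with the slice $T_4 = 1$ of $\ol{X}_1$.
Thus $X_0 = V(T_1T_2 + T_3^2 + T_5)$ is a projective plane. The slice
$T_4 = 0$ is the irreducible quadric $F = V(T_1T_2 + T_3^2)$, in
accordance with Theorem~\ref{thm:mod}.
\end{example}

\end{document}
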